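\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Neumaier graphs with a prescribed number of eigenvalues or a prescribed nexus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Neumaier graph is a non-complete edge-regular graph containing a regular clique. If it is not strongly regular, it has at least five distinct eigenvalues. We show that this is the only restriction on the number of eigenvalues: for every $d \geq 5$, infinitely many Neumaier graphs have exactly $d$ eigenvalues. For $d=5$ the nexus can be taken equal to $1$. We extend the parameter set $(48,14,2;1,4)$ of the first known examples to an infinite series, which contains at least $v^{(1/12-o(1))v}$ nonisomorphic graphs on $v$ vertices with exactly five eigenvalues. The same construction shows that every positive integer is the nexus of infinitely many Neumaier graphs that are not strongly regular. This answers a question of Evans, Goryainov, Ryabov and Zhao.
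\end{abstract}

\section{Introduction} \label{sec1}

A $k$-regular graph on $v$ vertices is {\em edge-regular} with parameters $(v,k,\lambda)$ if each of its edges lies in exactly $\lambda$ triangles. A clique is {\em regular} with {\em nexus} $e \geq 1$ if all vertices outside it have exactly $e$ neighbours inside it. A non-complete edge-regular graph with a regular clique of size $s$ and nexus $e$ is a {\em Neumaier graph} with parameters $(v,k,\lambda;e,s)$. It is a {\em strictly Neumaier graph} if it is not strongly regular. By the number of eigenvalues of a graph we mean the number of distinct eigenvalues of its adjacency matrix.

Neumaier \cite{Ne} asked whether strictly Neumaier graphs exist, and Greaves and Koolen \cite{GK} showed that they do. A Neumaier graph is connected, so it is strongly regular precisely when it has three eigenvalues. Abiad, De Bruyn, D'haeseleer and Koolen \cite{ADDK} proved that no Neumaier graph has exactly four. De Bruyn, Evans, Goryainov and Koolen \cite{DEGK} found the first examples with exactly five eigenvalues, namely 25 graphs with parameters $(48,14,2;1,4)$. Their classification also contains graphs with between 8 and 20 eigenvalues. Greaves and Tan \cite{GT2} then constructed an infinite family with five eigenvalues, and even with coherent rank five, from Hadamard matrices and orthogonal Latin squares. The nexus of these graphs is $(n-2)^2/2$, where $n \geq 8$ is the order of the Hadamard matrix, so each nexus occurs only finitely often in that family.

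In the present paper we determine all numbers of eigenvalues that can occur.

\begin{theorem} \label{theoA}
A strictly Neumaier graph with exactly $d$ eigenvalues exists if and only if $d \geq 5$. For every $d \geq 5$ there are infinitely many.
\end{theorem}

For $d=5$ we prove more. The case $q=2$ of the next theorem gives the parameters and the spectrum found in \cite{DEGK}. As far as we know, this is the first infinite family with five eigenvalues and a fixed nexus.

\begin{theorem} \label{theoB}
For every $q=2^j$ with $j \geq 1$, there is a Neumaier graph with parameters
\[ (v,k,\lambda;e,s) = (4q^2(q+1),\ 2q^2+4q-2,\ 2q-2;\ 1,\ 2q) \]
and spectrum
\[ k^1 \quad (2q^2-2)^1 \quad (2q-2)^{q^3+4q^2+2q-2} \quad (-2)^{2q^3-2q} \quad (-2q-2)^{q^3}. \]
As $q \to \infty$, there are at least $v^{(1/12-o(1))v}$ nonisomorphic graphs of this kind.
\end{theorem}

A second open problem concerns the nexus. Most known strictly Neumaier graphs have nexus $1$; see \cite{ACDKV} for a recent account. Evans, Goryainov and Panasenko \cite{EGP} obtained every power of $2$, and Greaves and Tan obtained some further small values in \cite{GT1}, as well as the values from \cite{GT2} mentioned above. Evans, Goryainov, Ryabov and Zhao \cite[Section 1]{EGRZ} ask which positive integers occur. We show that all of them do.

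\begin{theorem} \label{theoC}
For every $e \geq 1$, there are infinitely many strictly Neumaier graphs with nexus $e$.
\end{theorem}

We do not know whether the nexus and the number of eigenvalues can be prescribed simultaneously. In particular, we do not obtain five eigenvalues for every nexus. We do obtain them for infinitely many values of $e$, including $1,3,4,5,6$ (Theorem \ref{theoB} and Proposition \ref{prop5.2}).

All graphs in this paper arise by joining several Latin square graphs along partitions into independent sets. The starting point is the construction of \cite{DEGK}, where three graphs are joined along partitions with a common coarsening. Joining along parallel classes goes back to the constructions of strongly regular graphs by Wallis \cite{Wa} and Fon-Der-Flaass \cite{FDF}, and our counting argument is of the type used in \cite{FDF}.

Section \ref{sec2} describes the construction, which depends on the nexus $e$ and on the number $\nu$ of parts of the common coarsening. Section \ref{sec3} gives the spectrum. In Section \ref{sec4} we take $(e,\nu)=(1,2)$ and prove Theorem \ref{theoB}. Section \ref{sec5} supplies the ingredients for $e \geq 2$ and $\nu=1$, and Section \ref{sec6} completes the proofs of Theorems \ref{theoA} and \ref{theoC}.

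\section{A construction of Neumaier graphs from nets} \label{sec2}

Let $s,e,c,\nu$ be positive integers with $s>e$, $c \geq 3$ and $\nu \mid s$. Let $X$ be the set of $s^2$ points of a net with $e+1$ parallel classes. Thus every parallel class partitions $X$ into $s$ lines of size $s$, and lines from distinct parallel classes meet in exactly one point. The collinearity graph of the net has degree $(e+1)(s-1)$. A point off a line is collinear with exactly $e$ points of that line, and two collinear points have $s-2+e(e-1)$ common neighbours.

Let $S$ be a set of $s$ symbols, partitioned into $\nu$ {\em parts} of equal size. A {\em labelling} is a map $\varphi:X \to S$ that is bijective on every line. Each fibre of a labelling meets every line once. It is therefore an independent set of size $s$, and every point outside it is collinear with exactly $e+1$ of its points.

For each ordered pair $(i,j)$ of distinct elements of $\{1,\ldots,c\}$, take a labelling $\varphi_{ij}$ and a $\{0,1\}$-matrix $M_{ij}$ with rows and columns indexed by $S$. We require that all row and column sums of $M_{ij}$ equal $e$, that $M_{ji}=M_{ij}^T$, and that $M_{ij}(\alpha,\beta)=0$ whenever $\alpha$ and $\beta$ lie in distinct parts. Suppose moreover that the following hold for some integer $g$.
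\begin{enumerate}
\item[(C1)] For distinct $i,j,l$ and $\alpha,\beta \in S$, the number of points $x$ with $\varphi_{ij}(x)=\alpha$ and $\varphi_{il}(x)=\beta$ is $\nu$ if $\alpha$ and $\beta$ lie in the same part, and $0$ otherwise.
\item[(C2)] For every $i$ and any two distinct collinear points $x,x'$,
\[ \sum_{j \neq i} (M_{ij}M_{ij}^T)\big(\varphi_{ij}(x),\varphi_{ij}(x')\big) = g. \]
\item[(C3)] $s(g+1) = \nu e^2(c-2)+e(e+1)$.
\end{enumerate}
Put $V_i := \{i\} \times X$, and define a graph $\Gamma$ on $V_1 \cup \cdots \cup V_c$ as follows:
\begin{itemize}
\item $(i,x)$ and $(i,y)$ are adjacent if $x$ and $y$ are distinct and collinear;
\item for $i \neq j$, $(i,x)$ and $(j,y)$ are adjacent if $M_{ij}\big(\varphi_{ij}(x),\varphi_{ji}(y)\big)=1$.
\end{itemize}

\begin{theorem} \label{theo2.1}
The following hold in $\Gamma$.
\begin{enumerate}
\item[$(i)$] Every vertex has $k := (e+1)(s-1)+(c-1)es$ neighbours.
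\item[$(ii)$] Every edge lies in $\lambda := s(g+1)+e(e-1)-2$ triangles.
\item[$(iii)$] Every line of every $V_i$ is a regular clique with nexus $e$.
\end{enumerate}
So $\Gamma$ is a Neumaier graph with parameters $(cs^2,k,\lambda;e,s)$.
\end{theorem}
\begin{proof}
For $j \neq i$, the neighbours in $V_j$ of a vertex of $V_i$ form a union of $e$ fibres of $\varphi_{ji}$. Such a set has $es$ points and meets every line in $e$ points. This gives (i) and (iii). The graph is not complete, since fibres are independent sets. For (ii) there are two kinds of edges.

\medskip (a) Consider adjacent vertices $(i,x)$ and $(i,x')$. They have $s-2+e(e-1)$ common neighbours in $V_i$. Their common neighbours in $V_j$, $j \neq i$, form a union of $(M_{ij}M_{ij}^T)(\varphi_{ij}(x),\varphi_{ij}(x'))$ fibres of $\varphi_{ji}$. By (C2), the total is $s-2+e(e-1)+sg=\lambda$.

\medskip (b) Consider adjacent vertices $(i,x)$ and $(j,y)$ with $i \neq j$. The neighbours of $(j,y)$ in $V_i$ form $e$ fibres of $\varphi_{ij}$, one of which contains $x$. Hence there are $(e-1)(e+1)$ common neighbours in $V_i$, and equally many in $V_j$.

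Let $l \notin \{i,j\}$. By (C1) and the adjacency of the two vertices, the symbols $\varphi_{il}(x)$, $\varphi_{ij}(x)$, $\varphi_{ji}(y)$ and $\varphi_{jl}(y)$ lie in a single part. The neighbours of $(i,x)$ in $V_l$ form $e$ fibres of $\varphi_{li}$, those of $(j,y)$ form $e$ fibres of $\varphi_{lj}$, and all these fibres belong to symbols of that part. By (C1), there are $\nu e^2$ common neighbours in $V_l$. The total is $2(e^2-1)+\nu e^2(c-2)$, which equals $\lambda$ by (C3).
\end{proof}

\section{The spectrum of the constructed graphs} \label{sec3}

Let $Z \subseteq \R^S$ be the $\nu$-dimensional space of functions that are constant on each part. Both $M_{ij}$ and its transpose act on $Z$ as multiplication by $e$, so both preserve $Z^\perp$. Put
\[ \rho := s^2-\nu-(e+1)(s-1)-(c-1)(s-\nu). \]

\begin{proposition} \label{prop3.1}
The spectrum of $\Gamma$ consists of the following numbers, where multiplicities are added if numbers coincide:
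\begin{itemize}
\item $k$, once, and $s-e-1$, with multiplicity $c(e+1)(s-1)+c-1$;
\item $-e-1$, with multiplicity $c\rho$;
\item $(c-1)es-e-1$, with multiplicity $\nu-1$, and $-es-e-1$, with multiplicity $(c-1)(\nu-1)$;
\item $-e-1+s\sigma$ and $-e-1-s\sigma$, for every pair $i<j$ and each of the $s-\nu$ singular values $\sigma$ of $M_{ij}$ on $Z^\perp$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $N \subseteq \R^X$ be spanned by the functions that have sum zero and are constant on each line of some parallel class. Then $\dim N=(e+1)(s-1)$. The adjacency matrix $B$ of the collinearity graph acts as $(e+1)(s-1)$ on the constant functions, as $s-e-1$ on $N$, and as $-e-1$ on the functions orthogonal to both.

Define $P_{ij}:\R^S \to \R^X$ by $P_{ij}u := u \circ \varphi_{ij}$. The adjacency matrix $A$ of $\Gamma$ has diagonal blocks $B$ and off-diagonal blocks $P_{ij}M_{ij}P_{ji}^T$. Let $\Pi$ be the orthogonal projection onto $Z$. As each $\varphi_{ij}$ is a labelling and (C1) holds, we have for distinct $i,j,l$
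\begin{equation} \label{eq1}
P_{ij}^TP_{ij}=sI, \qquad P_{ij}^TP_{il}=s\Pi, \qquad P_{ij}^TN=0.
\end{equation}
For $u \in Z$, the function $u_i := P_{ij}u$ does not depend on $j$, by (C1). By (\ref{eq1}), the space of functions on $V_i$ is thus an orthogonal direct sum of $N$, of $Z_i := \{u_i : u \in Z\}$, of the spaces $W_{ij} := P_{ij}Z^\perp$ for $j \neq i$, and of a remaining space $R_i$ of dimension $\rho$.

The off-diagonal blocks annihilate $N$ and $R_i$. So on these spaces $A$ acts as $s-e-1$ and as $-e-1$, respectively.

Let $u \in Z$. By (\ref{eq1}), the block $(i,j)$ maps $u_j$ to $es\,u_i$. Hence $A$ acts on the span of $u_1,\ldots,u_c$ as $bI+es(J-I)$, where $J$ is the all-one matrix, $b=(e+1)(s-1)$ if $u$ is constant, and $b=-e-1$ if $u$ has sum zero. The first case contributes $k$ once and $s-e-1$ with multiplicity $c-1$. The second case gives the third item.

Finally, let $u \in Z^\perp$. By (\ref{eq1}), the block $(i,j)$ maps $P_{ji}u$ to $sP_{ij}M_{ij}u$, while the blocks $(l,j)$ with $l \notin \{i,j\}$ annihilate $P_{ji}u$. So $W_{ij} \oplus W_{ji}$ is invariant under $A$, and $A$ acts on it as
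\[ -(e+1)I+s\begin{pmatrix} 0 & M_{ij} \\ M_{ij}^T & 0 \end{pmatrix} \]
acts on $Z^\perp \oplus Z^\perp$. This gives the last item.
\end{proof}

\section{The case $(e,\nu)=(1,2)$} \label{sec4}

In this section we prove Theorem \ref{theoB}. Let $q=2^j \geq 2$, $s=2q$ and $c=q+1$. Let $\Tr:\F_s \to \F_2$ be the trace, and let $\pi$ be the natural map from $\F_s$ onto the additive group $G := \F_s/\F_2$ of order $q$. Put $S := \F_2 \times G$, with parts $\{0\} \times G$ and $\{1\} \times G$. Put $X := \F_s \times S$. Its lines are the rows $\{z\} \times S$ and the columns $\F_s \times \{\sigma\}$, $\sigma \in S$, so that each $V_i$ carries an $s \times s$ rook graph.

There are exactly $q$ elements $\alpha \in \F_s^\ast$ with $\Tr(\alpha^{-1})=1$. For each of them, define
\[ \varphi_\alpha(z,\varepsilon,y) := \big(\varepsilon+\Tr(z),\ y+\pi(\alpha z)\big) \qquad (z \in \F_s,\ \varepsilon \in \F_2,\ y \in G). \]
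The entries $\pi(\alpha z)$ are taken from a standard generalized Hadamard matrix, see \cite{Dr}.

\begin{lemma} \label{lem4.1}
The maps $\varphi_\alpha$ are labellings, and any two of them satisfy the condition in {\rm (C1)}.
\end{lemma}
\begin{proof}
On a row, $\varphi_\alpha$ is a translation of $S$. On a column it is a translate of the additive map $z \mapsto (\Tr(z),\pi(\alpha z))$. This map is injective, because $\pi(\alpha z)=0$ forces $z \in \{0,\alpha^{-1}\}$, and $\Tr(\alpha^{-1})=1$.

Let $\alpha \neq \beta$. The first coordinates of $\varphi_\alpha$ and $\varphi_\beta$ agree everywhere. If their values are to be $(\varepsilon_0,y_1)$ and $(\varepsilon_0,y_2)$, then $\pi((\alpha-\beta)z)=y_1-y_2$. This equation has two solutions $z$, and each of them determines $\varepsilon$ and $y$ uniquely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoB}]
For each $i$, let the $q$ labellings $\varphi_{il}$, $l \neq i$, be the maps $\varphi_\alpha$ in some fixed order. For $i<l$, let $M_{il}$ be any permutation matrix preserving the two parts. Then (C1) holds by Lemma \ref{lem4.1}. Since $M_{il}M_{il}^T=I$ and collinear points have distinct labels, (C2) holds with $g=0$. Condition (C3) reads $2q=2(q-1)+2$. Theorem \ref{theo2.1} now gives the stated parameters.

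All singular values equal $1$, and $\rho=2q(q-1)$. The last item of Proposition \ref{prop3.1} therefore contributes $2q-2$ and $-2q-2$, each $\binom{q+1}{2}(2q-2)=q^3-q$ times. Adding the other items gives the stated spectrum, whose five values are distinct.

There are $(q!)^{q(q+1)}$ choices for the matrices, and they give distinct graphs on the same vertex set. Since $g=0$, adjacent vertices of $V_i$ have no common neighbour outside $V_i$. A clique not contained in a single $V_i$ thus meets each $V_i$ at most once, and has at most $q+1<s$ vertices. Hence an edge lies in a clique of size $s$ if and only if it lies inside some $V_i$. It follows that an isomorphism between two of our graphs is an automorphism of the disjoint union of $q+1$ rook graphs. The number of isomorphism classes is therefore at least
\[ \frac{(q!)^{q(q+1)}}{\big(2\,((2q)!)^2\big)^{q+1}\,(q+1)!} = \exp\big((1-o(1))\,q^3\log q\big). \]
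As $v \log v=(12+o(1))\,q^3\log q$, the theorem follows.
\end{proof}

\medskip \noindent \textbf{Remark.} For $q=2$, this is the construction of \cite{DEGK} applied to three $4 \times 4$ rook graphs. For $q=4$, the parameters are $(320,46,6;1,8)$ and the spectrum is $46^1\,30^1\,6^{134}\,(-2)^{120}\,(-10)^{64}$.

\section{The case $e \geq 2$ and $\nu=1$} \label{sec5}

From now on we assume that
\begin{equation} \label{eq2}
e \geq 2, \qquad \nu=1, \qquad s>e+1, \qquad c=1+\frac{s-1}{e} \in \mathbb{Z}, \qquad g=e-1.
\end{equation}
Then (C3) holds, and (C1) says that $x \mapsto (\varphi_{ij}(x),\varphi_{il}(x))$ is a bijection from $X$ to $S \times S$. Let $\Sigma$ be the set of nonzero singular values of the matrices $M_{ij}$ on the space of functions with sum zero.

\begin{proposition} \label{prop5.1}
If $(\ref{eq2})$, {\rm (C1)} and {\rm (C2)} hold, then $\Gamma$ is a Neumaier graph with parameters
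\[ \Big(\frac{s^2(s+e-1)}{e},\ (s-1)(s+e+1),\ es+e^2-e-2;\ e,\ s\Big). \]
It has exactly $2|\Sigma|+2$ eigenvalues if $1 \in \Sigma$, and exactly $2|\Sigma|+3$ otherwise.
\end{proposition}
\begin{proof}
The parameters come from Theorem \ref{theo2.1}. We have $\rho=(s-1)(e-1)(s-e-1)/e>0$. By Proposition \ref{prop3.1}, the eigenvalues are $k$, $-e-1$, $s-e-1$ and the numbers $-e-1 \pm s\sigma$ with $\sigma \in \Sigma$. As $0<\sigma \leq e$ and $k>es$, the only possible coincidence is between $s-e-1$ and $-e-1+s\sigma$, and it occurs for $\sigma=1$.
\end{proof}

Symmetric designs make (C2) automatic, and they lead to five eigenvalues.

\begin{proposition} \label{prop5.2}
Let $s$ be a prime power, and suppose that a symmetric $2$-$(s,e,\mu)$ design exists with $2 \leq e<s-1$ and $e \mid s-1$. Then there is a Neumaier graph with nexus $e$ and exactly five eigenvalues.
\end{proposition}
\begin{proof}
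Put $f := (s-1)/e \geq 2$. The affine plane over $\F_s$ has $ef+2 \geq (e+1)+f$ parallel classes. Use $e+1$ of them for the net. For each $i$, use $f$ others as the fibres of the labellings $\varphi_{ij}$. Then (C1) holds. For $i<j$, let $M_{ij}$ be the incidence matrix $M$ of the design. We have $MM^T=M^TM=(e-\mu)I+\mu J$ with $\mu=e(e-1)/(s-1)=(e-1)/f$. So (C2) holds with $g=f\mu=e-1$, and $\Sigma=\{\sqrt{e-\mu}\}$, where $e-\mu>1$. Now apply Proposition \ref{prop5.1}.
\end{proof}

\medskip \noindent \textbf{Remark.} The Paley designs give $e=(s-1)/2$ for every prime power $s \equiv 3 \pmod 4$ with $s \geq 7$. The projective planes of orders $3$ and $5$ give $e=4$ and $e=6$. For $s=7$ the parameters are $(147,66,25;3,7)$, and the spectrum is $66^1\,3^{74}\,(-4)^{36}\,(-4 \pm 7\sqrt2)^{18}$.

\medskip For general $e$ we let $s$ be large. The difficulty is then to satisfy (C2) in all $e+1$ directions at once. We use an orbit of labellings under a large multiplicative group, which leaves a bounded number of conditions, and we meet these with a character sum estimate. The kernels of our labellings are the subspaces used by Andr\'e \cite{An} to construct translation planes. The idea of prescribing the cyclotomic classes of differences is due to Wilson \cite{Wi}.

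Fix a prime power $q$ with $e \mid q-1$ and $q \geq 2e+3$, and put $f := (q-1)/e$. As $e+1+f \leq q-1$, we can fix disjoint subsets $\Lambda,T \subseteq \F_q^\ast$ with $|\Lambda|=e+1$ and $|T|=f$. Call a map $\theta:\F_q^a \setminus \{0\} \to \F_q^\ast$ {\em homogeneous} if $\theta(\mu z)=\mu\theta(z)$ for all $\mu \in \F_q^\ast$ and all $z$. Call a set $D \subseteq \F_q^a$ of size $e$ {\em balanced} if there are homogeneous maps $\theta_t$, $t \in T$, such that every element of $\F_q^\ast$ occurs exactly $e-1$ times in the list
\begin{equation} \label{eq3}
\theta_t(u-u') \qquad (t \in T,\ u,u' \in D,\ u \neq u').
\end{equation}

Let $n$ be coprime to $q-1$, and put $s := q^n$. The group $H$ of $(q-1)$-th powers in $\F_s^\ast$ has order $(s-1)/(q-1) \equiv n \pmod{q-1}$, which is coprime to $q-1$. Hence $\F_s^\ast=\F_q^\ast \times H$. Let $\eta:\F_s^\ast \to \F_q^\ast$ be the projection with kernel $H$. For $\gamma \in \Lambda$ and $t \in T$, put
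\[ L_{\gamma,t}(x) := \gamma x-tx^q. \]
Since $\gamma/t \in \F_q^\ast \setminus \{1\}$ does not belong to $H$, this is an $\F_q$-linear bijection of $\F_s$.

We need Weil's bound \cite[Theorem 5.41]{LN} in the following form. Let $\chi$ be a multiplicative character of $\F_s$ of order $m>1$, with $\chi(0)=0$. Let $Q$ be a nonzero polynomial over $\F_s$ with at most $\Delta$ distinct roots in the algebraic closure, one of which has multiplicity not divisible by $m$. Then $|\sum_{w \in \F_s}\chi(Q(w))| \leq \Delta\sqrt{s}$.

\begin{lemma} \label{lem5.3}
Let $t \in T$, and let $\theta:\F_q^a \setminus \{0\} \to \F_q^\ast$ be homogeneous. If $n$ is large enough in terms of $q$ and $a$, then there is an $\F_q$-linear injection $\iota:\F_q^a \to \F_s$ such that
\[ \eta\big(L_{\gamma,t}^{-1}(\iota(z))\big)=\theta(z) \qquad \text{for all } \gamma \in \Lambda \text{ and all } z \neq 0. \]
\end{lemma}
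\begin{proof}
Write $L_\gamma$ for $L_{\gamma,t}$. These polynomials have coefficients in $\F_q$, so they commute under composition. Let $P$ be the composition of all of them, and let $P_\gamma$ be the composition of all except $L_\gamma$. Then $L_\gamma \circ P_\gamma=P$. The polynomial $P_\gamma$ has degree $q^e$, and its roots are simple, because its derivative is a nonzero constant. It suffices to find an $\F_q$-linear injection $\kappa:\F_q^a \to \F_s$ with
\begin{equation} \label{eq4}
\eta\big(P_\gamma(\kappa(z))\big)=\theta(z) \qquad (\gamma \in \Lambda,\ z \neq 0),
\end{equation}
for then $\iota := P \circ \kappa$ has the required property.

We construct $\kappa$ one dimension at a time. Suppose that it is defined, is injective and satisfies (\ref{eq4}) on a proper subspace $Y$, possibly $Y=0$. Take $b \notin Y$. For $\gamma \in \Lambda$ and $y \in Y$, consider the polynomial $Q_{\gamma,y}(x) := P_\gamma(x+\kappa(y))$. Call $w \in \F_s$ {\em good} if, for all $\gamma$ and $y$, we have $Q_{\gamma,y}(w) \neq 0$ and $\eta(Q_{\gamma,y}(w))=\theta(b+y)$. If $w$ is good, then $\kappa(b) := w$ defines an injective extension of $\kappa$, which satisfies (\ref{eq4}) by homogeneity. So we only need a good element.

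We first show that each $Q_{\gamma,y}$ has a root shared with none of the others. For $\delta \in \Lambda$, let $u_\delta$ be a nonzero root of $L_\delta$ in the algebraic closure. Then $L_\gamma(u_\delta)=(\gamma-\delta)u_\delta$, so $P_\gamma(u_\delta)=0$ if and only if $\gamma \neq \delta$. Fix $(\gamma,y)$ and put $u := \sum_{\delta \neq \gamma}u_\delta$. Then $P(u)=P_\gamma(u)=0$, while $P_{\gamma'}(u) \neq 0$ for $\gamma' \neq \gamma$. The element $u-\kappa(y)$ is a simple root of $Q_{\gamma,y}$. If it is also a root of $Q_{\gamma',y'}$, then $P_{\gamma'}(u+\kappa(y'-y))=0$. Applying $L_{\gamma'}$ gives $P(\kappa(y'-y))=0$. Since $P$ is injective on $\F_s$, we get $y'=y$, and then $\gamma'=\gamma$.

Let $\chi$ be the composition of $\eta$ with a character of $\F_q^\ast$ of order $q-1$. Put $r := (e+1)|Y|$ and $\Delta := rq^e$. With the convention $0^0=1$, define
\[ E(w) := \prod_{\gamma \in \Lambda,\, y \in Y}\ \sum_{j=0}^{q-2}\Big(\chi(Q_{\gamma,y}(w))\,\overline{\chi(\theta(b+y))}\Big)^j. \]
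Always $|E(w)| \leq (q-1)^r$. Apart from the at most $\Delta$ roots of the $Q_{\gamma,y}$, we have $E(w)=0$ unless $w$ is good. Expand the product and sum over $w \in \F_s$. The term in which all exponents vanish contributes $s$. Every other term is a constant of modulus $1$ times $\sum_w\chi(Q(w))$, where $Q=\prod Q_{\gamma,y}^{j_{\gamma,y}}$. By the previous paragraph, $Q$ has a root with multiplicity between $1$ and $q-2$, so Weil's bound applies. The number of good elements is therefore at least
\[ \frac{s}{(q-1)^r}-\Delta\sqrt{s}-\Delta. \]
As $r$ and $\Delta$ are bounded in terms of $q$ and $a$, this is positive for large $n$.
\end{proof}

For a character $\psi$ of the additive group of $\F_q^a$, write $\psi(D) := \sum_{u \in D}\psi(u)$.

\begin{theorem} \label{theo5.4}
Let $D \subseteq \F_q^a$ be balanced, let $n$ be sufficiently large and coprime to $q-1$, and put $s=q^n$. Then the net, the labellings and the matrices can be chosen such that $(\ref{eq2})$, {\rm (C1)} and {\rm (C2)} hold, and such that $\Sigma$ is the set of nonzero values of $|\psi(D)|$. Here $\psi$ runs through all additive characters of $\F_q^a$, including the trivial one.
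\end{theorem}
\begin{proof}
Take $n>a$. Let $X := \F_s^2$, with the lines whose slopes belong to $\Lambda$. Let $S := \F_q^n$, and regard $\F_q^a$ as a subspace of $S$. For each $t \in T$, apply Lemma \ref{lem5.3} to $\theta_t$, and extend the resulting map to an $\F_q$-linear bijection $\iota_t:S \to \F_s$. For $t \in T$ and $h \in H$, define the additive map
\[ \phi_{t,h}:X \to S, \qquad \phi_{t,h}(x,y) := \iota_t^{-1}\big(hy-t(hx)^q\big). \]
For $\gamma \in \Lambda$ we have $\phi_{t,h}(x,\gamma x)=\iota_t^{-1}(L_{\gamma,t}(hx))$, so $\phi_{t,h}$ is a labelling. There are $f|H|=(s-1)/e=c-1$ pairs $(t,h)$. For each $i$, let the labellings $\varphi_{ij}$, $j \neq i$, be the maps $\phi_{t,h}$ in any order.

The kernel of $\phi_{t,h}$ is $\{(x,th^{q-1}x^q) : x \in \F_s\}$. The elements $th^{q-1}$ are pairwise distinct, because $\F_s^\ast=\F_q^\ast \times H$ and $|H|$ is coprime to $q-1$. Any two of the kernels therefore meet trivially, which proves (C1).

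Let $M(\alpha,\beta)=1$ if $\alpha-\beta \in D$, and $M(\alpha,\beta)=0$ otherwise. Put $M_{ij} := M$ for $i<j$. The $(\alpha,\alpha')$-entry of both $MM^T$ and $M^TM$ is the number of pairs $(u,u') \in D \times D$ with $u-u'=\alpha-\alpha'$. Two distinct collinear points differ by $(x,\gamma x)$ for some $x \neq 0$ and $\gamma \in \Lambda$. For these points, the sum in (C2) counts the tuples $(t,h,u,u') \in T \times H \times D \times D$ with
\[ hx=L_{\gamma,t}^{-1}\big(\iota_t(u-u')\big). \]
For given $(t,u,u')$ there is at most one such $h$. By the choice of $\iota_t$, there is one precisely when $u \neq u'$ and $\theta_t(u-u')=\eta(x)$. Since $D$ is balanced, the sum equals $e-1$. This proves (C2).

The characters of $S$ form an orthogonal basis of eigenvectors of $M$. So the singular values of $M$ on the functions with sum zero are the numbers $|\psi(D)|$, with $\psi$ a nontrivial character of $S$. As $n>a$, every character of $\F_q^a$ is the restriction of such a character.
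\end{proof}

\section{Determination of the possible nexuses and numbers of eigenvalues} \label{sec6}

We apply Theorem \ref{theo5.4} to two kinds of sets. Each application gives infinitely many graphs, because infinitely many exponents $n$ are available.

\begin{lemma} \label{lem6.1}
Let $e \geq 2$, $e \mid q-1$ and $q \geq 2e+3$. The following sets are balanced:
\begin{enumerate}
\item[$(i)$] the subgroup $K$ of order $e$ of $\F_q^\ast$, where $a=1$;
\item[$(ii)$] a basis $\{b_1,\ldots,b_e\}$ of $\F_q^e$, provided that $q$ is even.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\mu_t$, $t \in T$, represent the cosets of $K$ in $\F_q^\ast$, and put $\theta_t(z) := \mu_tz$. Write $u=\zeta u'$ with $\zeta \in K \setminus \{1\}$. For each of the $e-1$ values of $\zeta$, the elements $\mu_tu'(\zeta-1)$ with $t \in T$ and $u' \in K$ run once through $\F_q^\ast$.

(ii) Here $e$ is odd. The vectors $b_i+b_j$, $i<j$, span distinct one-dimensional subspaces, so a homogeneous map can take arbitrary values on them. There are $f\binom{e}{2}=(q-1)(e-1)/2$ values $\theta_t(b_i+b_j)$ to be chosen. Use each element of $\F_q^\ast$ exactly $(e-1)/2$ times. Each chosen value appears twice in the list (\ref{eq3}).
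\end{proof}

\begin{proof}[Proof of Theorem \ref{theoC}]
The case $e=1$ is known \cite{GK} and also follows from Theorem \ref{theoB}. For $e \geq 2$, take a prime power $q \geq 2e+3$ with $q \equiv 1 \pmod e$, and apply Theorem \ref{theo5.4} to $D=K$. The trivial character shows that $e \in \Sigma$. By Proposition \ref{prop5.1}, the resulting Neumaier graphs have nexus $e$ and at least five eigenvalues, so they are not strongly regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoA}]
The condition $d \geq 5$ is necessary by \cite{ADDK}, and Theorem \ref{theoB} covers $d=5$. In the remaining cases we use Theorem \ref{theo5.4} and count eigenvalues with Proposition \ref{prop5.1}.

\medskip (a) Let $d \geq 6$ be even. Put $e := d-3$, take a power $q \geq 2e+3$ of $2$ with $q \equiv 1 \pmod e$, and let $D$ be a basis of $\F_q^e$. A character can take arbitrary values $\pm1$ on $D$, so $\Sigma=\{1,3,\ldots,e\}$. The number of eigenvalues is $(e+1)+2=d$.

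\medskip (b) Let $d=7$. Take $e=3$, $q=49$ and $D=K=\{1,2,4\} \subseteq \F_7$. Every nonzero element of $\F_7$ is a difference of two elements of $K$ in exactly one way. So $|\psi(K)|^2=2$ if $\psi$ is nontrivial on $\F_7$, and $\Sigma=\{\sqrt2,3\}$. The number of eigenvalues is $7$.

\medskip (c) Let $d \geq 9$ be odd, and put $m := (d-5)/2 \geq 2$. Take a prime $p \equiv 1 \pmod{2m}$ and put $e := (p-1)/m$, an even number. Let $q \geq 2e+3$ be a power of $p$, and let $D=K$, so that $K \subseteq \F_p^\ast$. With $\zeta := \exp(2\pi i/p)$, the values of $\psi(K)$ are $e$ and the $m$ Gaussian periods
\[ \omega_C := \sum_{x \in C}\zeta^x, \qquad C \in \F_p^\ast/K. \]
The periods are real, since $-1 \in K$. They are linearly independent over $\mathbb{Q}$, since $\zeta,\ldots,\zeta^{p-1}$ are. In particular, their absolute values are distinct. Their sum is $-1$ and $m \geq 2$, so linear independence also shows that none of them is rational. Hence $|\Sigma|=m+1$ and $1 \notin \Sigma$. The number of eigenvalues is $2m+5=d$.
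\end{proof}

\medskip \noindent \textbf{Remark.} It remains open whether every $e$ is the nexus of a Neumaier graph with exactly five eigenvalues. The first case that we do not cover is $e=2$. Under the assumptions (\ref{eq2}), five eigenvalues are only possible when $s<e^2$. Indeed, five eigenvalues force $\Sigma=\{\sigma\}$ for a single number $\sigma$, and then $M=M_{12}$ satisfies
\[ MM^TM=\sigma^2M+\frac{e(e^2-\sigma^2)}{s}\,J. \]
Since $M$ has both zero and nonzero entries, both coefficients are integers. As $\gcd(e,s)=1$, it follows that $s \mid e^2-\sigma^2$. If $\sigma=e$, then the trace $es$ of $MM^T$ would be a multiple of $e^2$, which is impossible. So $0<\sigma<e$ and $s<e^2$. An infinite family with five eigenvalues and a fixed nexus $e \geq 2$ therefore cannot come from Section \ref{sec5}.

\end{document}
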